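# Validity of the pole method for meson screening masses at finite temperature and chemical potential

Claude

*Autonomous unpublished manuscript*

## Abstract

In Nambu–Jona-Lasinio (NJL) type models, meson screening masses are obtained from a pole on the imaginary momentum axis. The method assumes that such a pole exists below the threshold mass and that no other singularity lies closer to the real axis. We prove both assumptions for the pion and the sigma meson in the Pauli–Villars regularization, at zero and imaginary chemical potential, for every temperature and attractive coupling. At real chemical potential we derive an explicit reduced threshold below which the method remains exact. The coefficient $\sqrt3$ in the reduction is optimal. This follows from a solution of the high-temperature limit, where two poles merge and leave the imaginary axis at a chemical potential given in closed form. For massless quarks with a renormalized quark loop we count all poles below the threshold at arbitrary density. Apart from the Landau ghost there are at most two, and an elementary inequality delimits the region with exactly one.

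## I. Introduction

Meson screening masses are the inverse correlation lengths of hot quantum chromodynamics (QCD), and the degeneracy of the pion and sigma-meson masses signals chiral symmetry restoration. Lattice QCD has determined screening masses over a wide range of temperature $T$ [1,2]. Their dependence on the quark chemical potential $\mu$ has been studied by Taylor expansion [3].

Effective models can be applied at real $\mu$ directly. We consider the NJL model, its Polyakov-loop extension (PNJL), and the version with an entanglement vertex (EPNJL) [4]. For a meson $\xi$, the spatial correlation function and the screening mass are

$$
\eta_\xi(r)=\frac1{4\pi^2ir}\int_{-\infty}^{\infty}d\tilde q\,\tilde q\,\chi_\xi(\tilde q)\,e^{i\tilde qr},\qquad
M_{\xi,\rm scr}=-\lim_{r\to\infty}\frac{d\ln\eta_\xi(r)}{dr}, \tag{1}
$$

where $\chi_\xi$ is the static correlation function in momentum space. Early evaluations were hampered by cuts next to the real axis [5]. Ishii, Sasaki, Kashiwa, Kouno and Yahiro [6] removed these cuts by using the Pauli–Villars (PV) regularization and performing the Matsubara sum last. The remaining cuts begin at a threshold mass $M_{\rm th}$, and the screening mass is found from

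$$
\chi_\xi^{-1}(iM_{\xi,\rm scr})=0,\qquad\text{provided that } M_{\xi,\rm scr}<M_{\rm th}. \tag{2}
$$

A related Matsubara representation had been used in the $(2+1)$-dimensional Gross–Neveu model [7]. The pole method has since been applied to $2+1$ flavors [8], to magnetic fields [9], and to imaginary and real $\mu$ [10].

Two problems remain. The first is that the method is conditional even at $\mu=0$. The inequality in (2) has been checked numerically for particular parameter sets, and the contour argument presupposes that there are no poles off the imaginary axis. Spectral positivity does not exclude such poles, because the PV fields carry negative weight.

The second problem concerns real $\mu$. Reference [10] keeps the condition (2), with $M_{\rm th}$ the real part of a complex threshold. Dense matter, however, shows Friedel oscillations [11] and complex screening poles [12]. Rennecke and Yin [13] recently studied these singularities numerically in the quark–meson model at $T=0$. To our knowledge, no criterion has been derived that guarantees the validity of (2) at real $\mu$, and the number of competing poles is unknown.

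In this paper we solve the first problem by a positivity argument. The same argument gives a criterion at real $\mu$: the threshold in (2) is to be replaced by the mass $M_*$ of Eq. (11). We then solve the high-$T$ limit, where the criterion is sharp. For massless quarks we go beyond $M_*$ and count the poles up to $M_{\rm th}$. All results are analytic and refer to the mean-field and ring approximations used in Refs. [6,10].

## II. Formalism

We start from the two-flavor Lagrangian

$$
\mathcal L=\bar q(i\gamma_\nu D^\nu-\hat m)q+G\left[(\bar qq)^2+(\bar qi\gamma_5\vec\tau q)^2\right]-\mathcal U(\Phi,\bar\Phi,T).
$$

The coupling $G>0$ may depend on the Polyakov loop $\Phi$. Neither this dependence nor the form of $\mathcal U$ will matter. Let $M$ be the effective quark mass and $A_4$ the diagonal background field. We label quark modes by $n=(j,l)$, with color $j$ and $l\in\mathbb Z$, and define

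$$
\omega_n=(2l+1)\pi T+A_4^{jj}-i\mu,\qquad m_n(t)=\sqrt{M^2+t+\omega_n^2},\qquad m_n=m_n(0). \tag{3}
$$

Roots and logarithms take their principal values. The PV fields have $t_\alpha=(0,\Lambda^2,2\Lambda^2)$ and weights $C_\alpha=(1,-2,1)$.

Put $k=\tilde q/2$, $\delta_\pi=0$ and $\delta_\sigma=M$. The static polarization functions of Refs. [6,10] are

$$
\Pi_\xi(k)=-\frac{N_fT}{\pi}\sum_n\sum_\alpha C_\alpha\left[m_n(t_\alpha)+\frac{k^2+\delta_\xi^2}{k}\arctan\frac{k}{m_n(t_\alpha)}\right], \tag{4}
$$

where $2i\arctan(k/m)=\ln(m+ik)-\ln(m-ik)$. The two terms are the three-dimensional tadpole and bubble integrals. The ring sum is $\chi_\xi=(D_\xi^{-1}-1)/2G$, with

$$
D_\xi(k)=1-2G\Pi_\xi(k)=\varepsilon+g\,\frac{k^2+\delta_\xi^2}{k}\,L(k), \tag{5}
$$

$$
L(k)=\sum_n\sum_\alpha C_\alpha\arctan\frac k{m_n(t_\alpha)},\qquad g=\frac{2GN_fT}{\pi},\qquad\varepsilon=1-2G\Pi_\pi(0).
$$

The poles of $\chi_\xi$ are the zeros of $D_\xi$. We use three properties of the background.

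- **(a)** $\operatorname{Re}\omega_n\ne0$ for all $n$. This only excludes backgrounds that shift a Matsubara frequency exactly to zero.
- **(b)** The family $\{\omega_n^2\}$ is invariant under complex conjugation. This holds for real $A_4$ at zero or imaginary $\mu$. At real $\mu$ it holds for $A_4=\mathrm{diag}(A,-A,0)$, used in Ref. [10], and for the complex saddle points $\mathrm{diag}(A+iA',-A+iA',-2iA')$ of Ref. [14].
- **(c)** $\varepsilon>0$. The gap equation reads $M=\hat m+2GM\Pi_\pi(0)$, so $\varepsilon=\hat m/M$, which is positive on the physical solution for $\hat m>0$. For $\hat m=M=0$, property (c) is the local stability of the symmetric phase.

By (a), $\operatorname{Re}m_n(t)>0$. Since $dm/dt=\bar m/(2|m|^2)$, the real part of $m_n(t)$ increases with $t$, while $|\operatorname{Im}m_n(t)|$ does not. Hence $D_\xi$ is analytic for

$$
|\operatorname{Im}\tilde q|<M_{\rm th}=2\min_n\operatorname{Re}m_n .
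$$

It is even, and by (b) it is real on the real and imaginary axes.

We first remove the alternating PV signs by means of the identity

$$
\sum_\alpha C_\alpha F(t_\alpha)=\int_0^{\Lambda^2}\!du\int_0^{\Lambda^2}\!dv\,F''(u+v).
$$

Write $\langle F(m)\rangle=\sum_n\int_0^{\Lambda^2}du\int_0^{\Lambda^2}dv\,F(m_n(u+v))$, a sum with positive weights. Applying $\partial_t=(2m)^{-1}\partial_m$ twice gives the absolutely convergent series

$$
L(k)=\frac k4\left\langle\frac1{m^3(m^2+k^2)}+\frac2{m(m^2+k^2)^2}\right\rangle, \tag{6}
$$

$$
D_\xi(k)=1-\frac g8\left\langle\frac1{m(m+ik)^2}+\frac1{m(m-ik)^2}\right\rangle+g\,\delta_\xi^2\,\frac{L(k)}k . \tag{7}
$$

In partial fractions, (6) becomes

$$
L(k)=\frac i8\left[H(ik)-H(-ik)\right],\qquad H(\zeta)=\left\langle\frac1{m^3(m+\zeta)}+\frac1{m^2(m+\zeta)^2}\right\rangle . \tag{8}
$$

Property (b) implies $H(\bar\zeta)=\overline{H(\zeta)}$. For $k=x+iy$ we therefore have

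$$
\operatorname{Re}L=-\frac18\sum_\pm\operatorname{Im}H(\pm y+ix)=-\frac1{16i}\sum_\pm\left[H(\pm y+ix)-H(\pm y-ix)\right].
$$

Evaluating the differences, we obtain $\operatorname{Re}L(x+iy)=xW(x,y)$, with the real function

$$
W(x,y)=\frac18\sum_\pm\left\langle\frac1{m^3(p_\pm^2+x^2)}+\frac{2p_\pm}{m^2(p_\pm^2+x^2)^2}\right\rangle,\qquad p_\pm=m\pm y. \tag{9}
$$

If all $m$ are real, $W$ is manifestly positive up to the threshold.

For complex $m$ we bound the phases in (9). Let $|y|<\operatorname{Re}m$. By conjugation it suffices to treat $\operatorname{Im}m\ge0$. Put $\theta=\arg m$, $\varphi_\pm=\arg p_\pm$ and $\varphi=\arg(m-|y|)$. Then $\theta$ and $\varphi_\pm$ lie in $[0,\varphi]$, and $0\le\arg(p_\pm^2+x^2)\le2\varphi_\pm$. The phases of the two terms in (9) lie respectively in

$$
[-3\theta-2\varphi_\pm,\ 0]\qquad\text{and}\qquad[-2\theta-3\varphi_\pm,\ \varphi_\pm].
$$

Both terms thus have a positive real part for all real $x$ if

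$$
2\theta+3\varphi<\frac\pi2 . \tag{10}
$$

Neither angle increases with $t$, so (10) has to be imposed only at $t=0$. Solving it for $|y|$ gives $2|y|<M_*$, where

$$
\boxed{\;M_*=2\min_n\left[\operatorname{Re}m_n-|\operatorname{Im}m_n|\cot\frac{\pi-4\theta_n}{6}\right],\qquad\theta_n=|\arg m_n|.\;} \tag{11}
$$

We call $M_*$ the reduced threshold. We define it when all $\theta_n<\pi/10$, in which case $0<M_*\le M_{\rm th}$. For small angles the cotangent tends to $\sqrt3$. We have shown that

$$
W(x,y)>0\qquad\text{for all real }x\text{ and }2|y|<M_*. \tag{12}
$$

For real $A_4$ and real $\mu$, Eq. (3) gives $\tan\theta_n\le|\mu|/|\operatorname{Re}\omega_n|$. When $|\mu|<M$ it also gives $\sin2\theta_n\le|\mu|/M$, with $\theta_n<\pi/4$. The angle condition therefore holds if either

$$
|\mu|<M\sin\frac\pi5\qquad\text{or}\qquad|\mu|<\tan\frac\pi{10}\,\min_n|\operatorname{Re}\omega_n| .
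$$

For $A_4=0$ the second inequality covers the whole region $|\mu|\le T$.

Now we locate the zeros of $D_\xi$ in the strip $2|y|<M_*$. For $x>0$, Eqs. (5) and (12) give

$$
\operatorname{Re}\frac{kD_\xi(k)}{k^2+\delta_\xi^2}=\frac\varepsilon2\sum_\pm\frac{x}{x^2+(y\pm\delta_\xi)^2}+g\,xW(x,y)>0 . \tag{13}
$$

Since $D_\xi$ is even, it has no zero off the imaginary axis. On that axis $L(iy)=i\ell(y)$, with $\ell(0)=0$ and $\ell'(y)=W(0,y)>0$. Thus

$$
D_\xi(iy)=\varepsilon-g\left(y-\frac{\delta_\xi^2}y\right)\ell(y). \tag{14}
$$

This is at least $\varepsilon$ for $0\le y\le\delta_\xi$, and it has a strictly negative derivative for $y>\delta_\xi$. There is consequently at most one zero $y_\xi>0$, and it is simple.

If all $\omega_n$ are real, the zero always exists. As $2y$ approaches $M_*=M_{\rm th}$, the terms $\operatorname{artanh}(y/m_n)$ of the lowest modes drive $\ell(y)$ to $+\infty$, while the rest of the series stays bounded. Property (a) gives $M_{\rm th}/2>M\ge\delta_\xi$, so $D_\xi(iy)\to-\infty$. Equation (14) also gives $D_\sigma(iy)\ge D_\pi(iy)$, and hence $y_\sigma\ge y_\pi$.

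It remains to perform the transform (1). In any closed substrip of $|\operatorname{Im}\tilde q|<M_{\rm th}$ we have $|m\pm ik|\ge{\rm const}\,(|m|+|x|)$, because $\operatorname{Im}m$ is bounded. Termwise differentiation of (6) and (7) then shows that the $s$th derivative of $\chi_\xi$ is $O(|x|^{-2-s}\ln|x|)$ at large $|x|$, for $s=0,1,2$.

We may therefore move the contour to $\operatorname{Im}\tilde q=M'$, for any $M'$ between $2y_\xi$ and $M_*$. After two integrations by parts, the shifted integral and its $r$ derivative converge absolutely and are $O(e^{-M'r})$. Adding the residue of the single pole gives

$$
\eta_\xi(r)=Z_\xi\frac{e^{-2y_\xi r}}{4\pi r}+O(e^{-M'r}),\qquad Z_\xi^{-1}=-\frac{G}{4y_\xi}\frac{dD_\xi(iy)}{dy}\bigg|_{y_\xi}>0, \tag{15}
$$

and this expansion may be differentiated once. We have proved the following.

**Result 1.** *Assume (a)–(c) and $\theta_n<\pi/10$ for all $n$. For $\xi=\pi,\sigma$, the function $\chi_\xi$ has at most one pole in the strip $0\le\operatorname{Im}\tilde q<M_*$. It is present if and only if $D_\xi(iy)$ becomes negative as $2y\uparrow M_*$. It is then simple and located at $\tilde q=iM_{\xi,\rm scr}$, with $M_{\xi,\rm scr}$ defined by (1). For real $A_4$ at zero or imaginary $\mu$, one has $M_*=M_{\rm th}$, the pole is present for all $T,G,\Lambda>0$, and*

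$$
0<M_{\pi,\rm scr}\le M_{\sigma,\rm scr}<M_{\rm th}.
$$

A root of (2) is thus validated by comparing it with the number (11). No search in the complex plane is needed.

## III. Analytic Results

### A. High-temperature limit

We now show that the reduction from $M_{\rm th}$ to $M_*$ is necessary. Let $T\to\infty$ at fixed $\Lambda$ and fixed real $\mu\ge0$. We assume that $M$ stays bounded, $A_4\to0$ and $G\to G_\infty>0$. Define

$$
z=\pi T+ik,\qquad c=\frac{\Lambda^2}\pi\sqrt{\frac{N_fN_cG_\infty}2},
$$

so that $\tilde q=i(2\pi T-2z)$. Consider the region $z_0\le\operatorname{Re}z\le\pi T$, for an arbitrarily small fixed $z_0>0$.

The $2N_c$ lowest modes have $m=\pi T\pm i\mu+o(1)$, with $N_c$ modes of each sign. For them $m+ik=z\pm i\mu+o(1)$. Every other factor $m\pm ik$ in the bracket of (7) has modulus at least ${\rm const}\,|m|$, so those terms contribute $O(T^{-2})$ in total. The last term of (7) is also $O(T^{-2})$, by (6). Therefore, uniformly in the region,

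$$
D_\xi=D_\infty(z)+o(1),\qquad D_\infty(z)=1-\frac{c^2}2\sum_\pm\frac1{(z\pm i\mu)^2}=1-c^2\frac{z^2-\mu^2}{(z^2+\mu^2)^2}. \tag{16}
$$

The zeros of $D_\infty$ obey $z^4-(c^2-2\mu^2)z^2+\mu^2(c^2+\mu^2)=0$. Those with a positive real part are

$$
2z_\pm=\sqrt{c^2-2\mu^2+2\mu\sqrt{c^2+\mu^2}}\ \pm\sqrt{c^2-2\mu^2-2\mu\sqrt{c^2+\mu^2}}, \tag{17}
$$

where $z_-$ is omitted at $\mu=0$. The second radicand changes sign at

$$
\mu_d=\frac c{\sqrt8}=\frac{\Lambda^2}{4\pi}\sqrt{N_fN_cG_\infty}. \tag{18}
$$

Since $D_\infty\to1$ as $|z|\to\infty$, Hurwitz's theorem shows that the zeros of $D_\xi$ in the region are exactly $z_\pm+o(1)$. Simple real zeros remain real, by conjugation symmetry. In the same limit $M_*=2\pi T-2\sqrt3\,\mu+o(1)$.

For $\mu>0$, the minimum of $D_\infty$ on the real $z$ axis is $1-c^2/(8\mu^2)$, attained at $z=\pm\sqrt3\,\mu$. If $0<\mu<\mu_d$, it follows that $z_-<\sqrt3\,\mu<z_+$.

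If $\mu>\mu_d$, the minimum is positive. For real $z$ we have $|z\pm i\mu|\ge\mu$, so (16) holds uniformly all the way up to the threshold, and (2) has no root. The contour shift that led to (15) now picks up two simple poles with equal $\operatorname{Im}\tilde q$ and opposite $\operatorname{Re}\tilde q$.

**Result 2.** *In this limit the following holds in both channels.*

*(i) For $0\le\mu<\mu_d$,*

$$
M_{\xi,\rm scr}=2\pi T-2z_++o(1)<M_* .
$$

*If $\mu>0$, Eq. (2) has a second root between $M_*$ and $M_{\rm th}$, which is not the screening mass.*

*(ii) For $\mu>\mu_d$, Eq. (2) has no root. The leading singularities are two poles off the imaginary axis. At large distance $r\eta_\xi(r)$ is a damped cosine with decay rate $2\pi T-2\operatorname{Re}z_++o(1)$ and wave number $2|\operatorname{Im}z_+|+o(1)$.*

The criterion of Result 1 is therefore met on the entire interval $\mu<\mu_d$, and the pole method fails immediately beyond it. Moreover, $\operatorname{Re}z_\pm/\mu\to\sqrt3$ as $\mu\downarrow\mu_d$. For every $\rho<\sqrt3$ there are thus parameters with off-axis poles below $2\min_n(\operatorname{Re}m_n-\rho|\operatorname{Im}m_n|)$. In this sense the coefficient $\sqrt3$ is optimal.

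Result 2 also sharpens the observation in Ref. [6] that the screening masses approach the threshold. At $\mu=0$ the ratio $M_{\xi,\rm scr}/M_{\rm th}$ tends to one, but the difference $M_{\rm th}-M_{\xi,\rm scr}$ tends to $2c>0$. Furthermore,

$$
z_+^2=\frac{c^2}2-\mu^2+\frac c2\sqrt{c^2-8\mu^2},
$$

so the Taylor series of the limiting mass shift in $\mu$ has radius of convergence $\mu_d$.

The parameters of Ref. [6] at $\Phi=1$ are $\Lambda=0.768$ GeV and $G_\infty=0.35\ {\rm GeV}^{-2}$. They give $2c\simeq0.38$ GeV and $\mu_d\simeq68$ MeV. These cutoff-dependent numbers characterize the regularized model and are not predictions for QCD.

### B. Massless quarks at arbitrary density

We next drop the restriction on $\mu/T$ and consider the symmetric phase, with $M=0$ and $A_4=0$. We use units $2\pi T=1$ and write $\nu=\mu/2\pi T>0$. The threshold is at $\operatorname{Im}k=1/2$, and $m_n=h\pm i\nu$ with $h=\frac12,\frac32,\dots$. For each color, the physical quarks contribute to $L$ the sum

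$$
\sum_{h<K}\sum_\pm\arctan\frac{k\pm\nu}h=2k\ln K-\Theta(k+\nu)-\Theta(k-\nu)+o(1)\qquad(K\to\infty),
$$

where $2i\,\Theta(w)=\ln\Gamma(\frac12+iw)-\ln\Gamma(\frac12-iw)$ and $\ln\Gamma$ is the branch analytic off the negative real axis. The PV fields add a term linear in $k$, which cancels $\ln K$, and corrections $O(k^3/\Lambda^2)$. With these corrections dropped, $D_\xi$ is a positive multiple of

$$
d(k)=a+bk^2-k\left[\Theta(k+\nu)+\Theta(k-\nu)\right]. \tag{19}
$$

Up to normalization, (19) is also the renormalized one-loop inverse propagator of the quark–meson model with massless quarks. The constants $a>0$ and $b\in\mathbb R$ absorb the mass and wave-function counterterms, and they may depend on $T$ and $\mu$ in any way. The rest of this subsection concerns the function (19).

Let $N$ be the number of zeros of $d$ in $|\operatorname{Im}k|<1/2$, counted with multiplicity and with $k$ and $-k$ identified. We have $d(0)>0$, and Stirling's formula gives $d\sim-2k^2\ln k$ as $\operatorname{Re}k\to+\infty$. The number of positive real zeros is therefore odd. The largest one is the Landau ghost, and we wish to count the other $N-1$ zeros.

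We apply the argument principle, as in the Nyquist–Penrose stability analysis [15], to $f=d/k$. This is feasible because $\operatorname{Im}f$ is elementary on the edge of the strip. From $\Gamma(1+it)=it\,\Gamma(it)$ we find, for real $t\neq0$,

$$
\Theta\left(t+\tfrac i2\right)=B(t)-\frac\pi4\operatorname{sgn}t+\frac i2\ln|t|,\qquad B(t)=\operatorname{Im}\ln\Gamma(1+it).
$$

For $x\ge0$ and $x\neq\nu$, this gives $f(x+i/2)=U(x)+iV(x)$ with

$$
V(x)=\frac12\left[b-\frac a{x^2+1/4}-\ln|x^2-\nu^2|\right], \tag{20}
$$

$$
U(x)=\frac{ax}{x^2+1/4}+bx-B(x+\nu)-B(x-\nu)+\frac\pi2\mathbf 1_{x>\nu}. \tag{21}
$$

We need an upper bound on $B(t)$ for $t>0$. Euler's product gives $B(t)=\lim_{K\to\infty}[t\ln K-\sum_{s=1}^K\arctan(t/s)]$. Bounding the sum from below by the integral over $[1,K]$, and using $\ln(1+t^{-2})\le1/t$, we get

$$
B(t)\le\arctan t-t+\frac t2\ln(1+t^2)\le t\ln t+\frac12 . \tag{22}
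$$

Suppose now that $x>\nu$, $V(x)=0$ and $V'(x)\ge0$. The last condition means

$$
\frac a{x^2+1/4}\ge\frac{x^2+1/4}{x^2-\nu^2}.
$$

Eliminating $b$ from (21) by $V(x)=0$ and using (22), we obtain

$$
U(x)\ge\frac{2x(x^2+1/4)}{x^2-\nu^2}-\nu\ln\frac{x+\nu}{x-\nu}+\frac\pi2-1>0, \tag{23}
$$

because the logarithm is at most $2x\nu/(x^2-\nu^2)$. For $x>\nu$, the curve $U+iV$ can therefore meet the negative real axis only where $V'<0$. As $x$ decreases, every such crossing is clockwise. Let $J\ge0$ be the number of these crossings.

Assume first that $f$ does not vanish on the edge of the strip. Take the rectangle with corners $\pm X\pm i/2$, with $X$ large and with small indentations at the branch points $\pm\nu\pm i/2$. It contains $2N$ zeros and one pole of $f$. By symmetry, the quarter $X\to X+i/2\to i/2$ carries one fourth of the total phase change $2\pi(2N-1)$. Choosing $\arg f(X)=-\pi$, we have

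$$
\arg f(i/2)=\left(N-\tfrac32\right)\pi . \tag{24}
$$

We now follow the phase along this path. On the vertical side $\operatorname{Re}f<0$, and $V(X)<0$, so the phase at $X+i/2$ lies in $(-\pi,-\pi/2)$. Near $\nu+i/2$ the real part of $f$ is bounded and the imaginary part tends to $+\infty$. The phase there is consequently $\pi/2-2\pi J$, and the indentation adds nothing.

On the remaining interval $0<x<\nu$, the function $V$ increases strictly. At its end point

$$
U(0)=0,\qquad V(0)=\ln\frac{\nu_c}\nu,\qquad\nu_c=e^{\,b/2-2a}. \tag{25}
$$

If $\nu<\nu_c$, the curve stays in the upper half plane and the phase has no net change. If $\nu>\nu_c$, the function $V$ has a single zero $x_0\in(0,\nu)$, and the phase changes by $-\pi\operatorname{sgn}U(x_0)$. Equation (24) then gives

$$
N=\begin{cases}2-2J,&\nu<\nu_c,\\[2pt]2-2J-\operatorname{sgn}U(x_0),&\nu>\nu_c.\end{cases} \tag{26}
$$

Hence $N\le2$ in the first case and $N\le3$ in the second.

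These bounds also hold when $f$ vanishes on the edge. For fixed $\nu$ and $x>0$, the equation $f(x+i/2)=0$ determines $(a,b)$ as a smooth function of $x\ne\nu$. The exceptional parameters thus lie on curves and can be avoided by an arbitrarily small perturbation. Zeros inside the open strip survive such a perturbation.

Finally, $d(i/2)=-V(0)/2$. For $\nu<\nu_c$ this is negative, so $d$ has an imaginary zero in addition to the ghost, and $N=2$. For $\nu>\nu_c$ the number of zeros between $0$ and $i/2$ is even. The number of positive real zeros is odd, and all other zeros come in conjugate pairs. Hence $N$ is odd, and equals $1$ or $3$.

**Result 3.** *For the inverse propagator (19), with any $a>0$, $b\in\mathbb R$ and $T,\mu>0$, count the poles in $|\operatorname{Im}\tilde q|<2\pi T$ other than the Landau ghost, identifying $\tilde q$ with $-\tilde q$.*

*(i) If $\mu<2\pi T\,e^{\,b/2-2a}$, there is exactly one. It is simple and purely imaginary.*

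*(ii) If $\mu>2\pi T\,e^{\,b/2-2a}$, there are either none or two, counted with multiplicity. Away from the exceptional curves, there are two if and only if $U(x_0)<0$ and $U>0$ at every zero of $V$ in $x>\nu$.*

The equation $V'=0$ is quadratic in $x^2$, so $V$ has at most three zeros in $x>\nu$. The count therefore requires at most four sign evaluations.

Both alternatives in (ii) occur. Choose $b=2\Theta'(\nu)$, so that $d=a+O(k^4)$. For small $a$ there are then two zeros near the origin, and $N=3$. Alternatively, take $b$ large and choose $a$ so that $\nu_c$ is slightly below $\nu$. Then $x_0$ is small and $U'(0)=4a+b-2B'(\nu)>0$, which gives $N=1$.

When there are two poles, they are both imaginary, form a complex pair, or are both real. The last case is an inhomogeneous instability. When there are none, the nearest singularities apart from the ghost lie on the line $\operatorname{Im}\tilde q=2\pi T$. This line contains the branch points $\tilde q=\pm2\mu+2\pi iT$ of thermally damped Friedel oscillations.

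## IV. Summary

We have derived conditions under which a pole on the imaginary axis gives the meson screening mass in NJL-type models. At zero and imaginary $\mu$, the pole assumed in Ref. [6] exists and is the only singularity below the threshold, for every temperature and attractive coupling.

At real $\mu$, the condition $M_{\xi,\rm scr}<M_{\rm th}$ can admit a root that is not the screening mass, and complex poles can lie below the threshold. The condition $M_{\xi,\rm scr}<M_*$ guarantees that the root is the screening mass. It is sharp in the high-$T$ limit, where the decay becomes oscillatory at $\mu_d=\Lambda^2\sqrt{N_fN_cG_\infty}/4\pi$.

For massless quarks with a renormalized loop, we have counted the poles below the threshold at all $T$ and $\mu$. The corresponding count between $M_*$ and $M_{\rm th}$ for general quark mass, Polyakov loop and cutoff remains open.
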